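\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Local $C^0$-semi-rigidity without hyperbolicity}
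\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sullivan's stability theorem and its descendants rest on two axioms, expansion and hyperbolicity. We prove that the second is unnecessary for groups with enough elements of small support: every expanding, locally minimal action of a finitely generated group of homeomorphisms of a closed connected manifold has the shadowing property and is locally semi-rigid in the $C^0$ topology. It follows that every finitely generated group of homeomorphisms of such a manifold lies in a finitely generated group whose action is minimal and locally semi-rigid. For groups of smooth diffeomorphisms, the larger action can also be made $C^\infty$ locally rigid. The actions covered by the theorem need not be meandering hyperbolic. We also prove the conjecture of Kapovich, Kim, and Lee that cocompactly cubulated groups act meandering-hyperbolically on their Roller boundaries.
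\end{abstract}

\section{Introduction}

A basic problem in dynamics is to decide which group actions survive perturbation, and why. For perturbations that are small only in the $C^0$ topology, the appropriate notion is \emph{local semi-rigidity}, also called topological stability: every nearby action has the given action as a factor. One cannot ask for a conjugacy, since a $C^1$ action with a dense orbit can be perturbed by blowing up an orbit \cite{CINS}.

The classical approach is due to Sullivan \cite{Sul}, who derived $C^1$ structural stability from two axioms. Expansion says that every point can be magnified by some group element, so that repeated magnification attaches rays in the group to each point. Hyperbolicity says that the rays attached to the same point fellow-travel. Kapovich, Kim, and Lee \cite{KKL} weakened the second axiom to \emph{meandering hyperbolicity}, which also holds for cocompact lattices acting on flag manifolds.

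In the $C^0$ topology, stability of boundary actions was proved by Bowden--Mann \cite{BM} for negatively curved manifolds and by Mann--Manning--Weisman \cite{MMW} for all word-hyperbolic groups, and Doucha \cite{Dou} strengthened the latter result to shadowing. Connell--Islam--Nguyen--Spatzier \cite{CINS} treated cocompact lattices in semisimple Lie groups, and Nguyen--Weisman \cite{NW} treated cocompact lattices in Euclidean buildings. Recently, Kim \cite{Kim} showed that all meandering-hyperbolic actions are locally semi-rigid. He asked why stability is so closely tied to hyperbolic groups and which dynamical properties are responsible for it, and he proposed meandering hyperbolicity as the underlying mechanism.

The boundary actions above live on very special spaces, such as spheres and flag manifolds. Every closed smooth manifold does carry topologically stable Morse--Smale diffeomorphisms \cite{Nit}, but their recurrent sets are finite. This leaves two questions.
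\begin{enumerate}
\item Does the stability of an expanding action require some form of hyperbolicity?
\item Which manifolds carry minimal stable actions, and which dynamics can occur inside such an action?
\end{enumerate}

We show that hyperbolicity is not required, that all closed connected manifolds occur, and that all dynamics occur. For $\Ga<\Homeo(M)$ and an open set $U\subset M$, let $\Ga_U$ be the subgroup of elements supported in $U$. The action is \emph{locally minimal} if $\Ga_U$ acts minimally on $U$ for every connected open set $U$. All manifolds below have positive dimension.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected topological manifold with a compatible metric, and let $\Ga<\Homeo(M)$ be finitely generated. If the $\Ga$-action is expanding and locally minimal, then it has the shadowing property and is locally semi-rigid in the $C^0$ topology.
\end{theorem}

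Theorem~\ref{thm:general} gives a more general version, which needs expansion only on part of the space and applies to all Peano continua without local cut points. Expansion alone is not enough. A dense free subgroup of $\mathrm{PSL}(2,\R)$ with an irrational rotation among its free generators is expanding on the circle, and making that rotation rational destroys every semi-conjugacy.

The proof uses commutation in place of a comparison of rays. An element with small support commutes with enough elements to pull two nearby points apart. After a perturbation, its displacement is therefore either very small or large. This gap persists through arbitrarily many conjugations, so it controls elements supported at arbitrarily fine scales, even though these are long words in the generators. A connectedness argument then shows that the point read off from a single ray shadows the entire pseudo-orbit.

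The coding of points by expansion goes back to Sullivan, and the passage from shadowing to stability is due to Walters \cite{Wal} and Chung--Lee \cite{CL}. Recovering a space from the commutation of elements with disjoint supports is the idea behind Rubin's reconstruction theorem \cite{Rub}. The closest rigidity theorems of this kind concern Thompson's group on the circle \cite{GS}, topological full groups on the Cantor set \cite{MB}, and locally moving groups on the line \cite{BMRT}.

For dense groups of diffeomorphisms, one localized element forces stability.

\begin{corollary}\label{cor:dense}
Let $M$ be a closed connected smooth manifold, and let $\Ga<\Diff^1(M)$ be a finitely generated group whose $C^1$-closure contains the identity component $\Diff^\infty_0(M)$. If some nontrivial element of $\Ga$ is supported in an open set diffeomorphic to $\R^n$, then the action has the shadowing property and is locally semi-rigid in the $C^0$ topology.
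\end{corollary}

Unlike hyperbolicity, our hypotheses pass to overgroups. This answers the two questions above.

\begin{theorem}\label{thm:universal}
Let $M$ be a closed connected topological manifold. There is a finite set $\Sigma\subset\Homeo(M)$, consisting of $C^\infty$ diffeomorphisms if $M$ is smooth, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action of every finitely generated group $\Ga<\Homeo(M)$ containing $\Sigma$ is minimal, has the shadowing property, and is locally semi-rigid in the $C^0$ topology.
\item If moreover $M$ is smooth and $\Ga<\Diff^\infty(M)$, then every action $\Ga\to\Diff^\infty(M)$ sufficiently $C^1$-close to the inclusion is conjugate to it by a $C^\infty$ diffeomorphism.
\item Some of the actions in \textup{(i)} are not meandering hyperbolic for any compatible metric on $M$.
\end{enumerate}
\end{theorem}

Thus an arbitrary finitely generated group of homeomorphisms, however unstable, becomes stable once a fixed finite set of generators is added. The proof uses infinitely many commutation relations, and we do not claim that these groups are finitely presented.

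Our last result shows that meandering hyperbolicity itself holds for a large class of finitely presented groups beyond hyperbolic groups and lattices, including all right-angled Artin and Coxeter groups. It confirms the conjecture stated in the introduction of \cite{KKL}.

\begin{theorem}\label{thm:roller}
Let $\Ga$ act properly discontinuously and cocompactly by automorphisms on an unbounded $\mathrm{CAT}(0)$ cube complex $X$. Then the action of $\Ga$ on the Roller boundary $\partial_RX$ is meandering hyperbolic for a compatible ultrametric.
\end{theorem}

Section~2 fixes the definitions. Section~3 extracts uniform statements from expansion and local minimality, and Section~4 establishes the displacement gap. Section~5 proves Theorem~\ref{thm:main}, and Section~6 deduces Corollary~\ref{cor:dense} and Theorem~\ref{thm:universal}. Section~7, which is independent of Sections~3--6, proves Theorem~\ref{thm:roller}.

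\section{Preliminaries}

Let $(M,d)$ be a compact metric space, and let $\Ga<\Homeo(M)$ be finitely generated. We write $B(p,r)$ for the open ball and $\cB(p,r)=\{q:d(p,q)\le r\}$. The \emph{support} $\supp f$ of a homeomorphism is the closure of the set of points that it moves. For an open set $U$, we put $\Ga_U=\{g\in\Ga:\supp g\subset U\}$.

\subsection{Local minimality and expansion}

\begin{definition}[Local minimality]
The action is \emph{locally minimal} if, for every connected open set $U\subset M$, every $\Ga_U$-orbit in $U$ is dense in $U$.
\end{definition}

\begin{definition}[Expansion]
A homeomorphism $f$ is \emph{expanding at $x$} if there is $\la>1$ such that $d(fy,fz)\ge\la\, d(y,z)$ for all $y,z$ near $x$. Let $K\subset M$ be nonempty and compact. The action is \emph{expanding on $K$} if, for every $x\in K$, some element of $\Ga$ is expanding at $x$ and sends $x$ to the interior of $K$. It is \emph{expanding} if this holds for $K=M$.
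\end{definition}

In \cite{Kim}, expansion at $x$ is expressed by the inclusions $B(fy,\la r)\subset fB(y,r)$, for $y$ near $x$ and small $r$. Both formulations say that $f^{-1}$ is $\la^{-1}$-Lipschitz near $fx$.

\subsection{Shadowing and semi-rigidity}

\begin{definition}[Shadowing]
Let $E\subset\Ga$ be finite and let $\ep>0$. An \emph{$(E,\ep)$-pseudo-orbit} is a map $\xi:\Ga\to M$ such that
\[
d\bigl(\xi(fg),f\xi(g)\bigr)\le\ep\qquad(f\in E,\ g\in\Ga).
\]
A point $x$ \emph{$\theta$-shadows} $\xi$ if $d(\xi(g),gx)\le\theta$ for all $g\in\Ga$. The action has the \emph{shadowing property} if, for every $\theta>0$, there are $E$ and $\ep$ such that every $(E,\ep)$-pseudo-orbit is $\theta$-shadowed by some point.
\end{definition}

The group acts on the set of $(E,\ep)$-pseudo-orbits by $(a\cdot\xi)(g)=\xi(ga)$.

\begin{definition}[Local $C^0$-semi-rigidity]
The action is \emph{locally semi-rigid in the $C^0$ topology} if, for every homomorphism $\rho:\Ga\to\Homeo(M)$ sufficiently $C^0$-close to the inclusion on a finite generating set, there is a continuous surjection $\phi:M\to M$ with $\phi\circ\rho(g)=g\circ\phi$ for all $g\in\Ga$. We call $\phi$ a \emph{semi-conjugacy}.
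\end{definition}

\subsection{Meandering hyperbolicity}

The following notions from \cite{KKL} are needed only for Theorem~\ref{thm:universal}(iii) and Theorem~\ref{thm:roller}. We use the formulation for compact metric spaces given in \cite{Kim}. It makes sense whether or not the action is faithful.

An \emph{expanding datum} $\D$ consists of a finite symmetric generating set $S$, an open cover $(U_s)_{s\in S}$ of $M$ whose members may be empty, a Lebesgue number $\de$ for this cover, and a constant $\la>1$, such that
\begin{equation}\label{eq:datum}
B(s^{-1}y,\la r)\subset s^{-1}B(y,r)\quad\text{whenever }B(y,r)\subset U_s\text{ and }0<r\le\de.
\end{equation}
For $0<\de_0\le\de$, a \emph{$(\D,\de_0)$-ray for $x$} is a sequence $\gamma_k=s_0s_1\cdots s_k$, with $s_k\in S$, such that $B(\gamma_k^{-1}x,\de_0)\subset U_{s_{k+1}}$ for all $k\ge0$. The first letter $s_0$ is unrestricted. A \emph{refinement} of $\D$ is an expanding datum $\D'$ with $S\subset S'$, $U_s\subset U'_s$, $\de\le\de'$, and $\la\ge\la'$.

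\begin{definition}[Meandering hyperbolicity]
Two rays are \emph{$L$-close} if they have subsequences at Hausdorff distance at most $L$ in the word metric. The action is \emph{meandering hyperbolic} if there are an expanding datum $\D$, a refinement $\D'$, and $L\ge0$ with the following property. For every $x\in M$ and $\de_0\le\de$, any two $(\D,\de_0)$-rays for $x$ are joined by a finite sequence of $(\D',\de_0)$-rays for $x$ in which consecutive rays are $L$-close.
\end{definition}

\section{Uniform Contraction and Separation}

In Sections~3--5 we make the following standing assumption.
\begin{enumerate}[label=(H)]
\item The compact metric space $M$ is connected, locally connected, and not a point. Either $M$ is a circle, or $U\setminus\{p\}$ is connected for every connected open set $U$ and every $p\in U$. The finitely generated group $\Ga<\Homeo(M)$ is locally minimal, and it is expanding on a nonempty compact set $K$.
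\end{enumerate}
In particular, the action is minimal. This section turns the two dynamical hypotheses into uniform statements about finite subsets of $\Ga$.

We shall use two topological consequences of (H).
\begin{enumerate}[label=(T\arabic*)]
\item For every $r>0$ there is $r'>0$ such that each ball $\cB(q,r')$ lies in a connected open subset of $B(q,r)$.
\item For every $r>0$ there is $r'>0$ such that each set $M\setminus B(q,r)$ lies in a connected set disjoint from $\cB(q,r')$.
\end{enumerate}
For (T1), use a Lebesgue number of a cover by connected open sets of diameter less than $r$. For (T2), fix $q_0$. The space $M\setminus\{q_0\}$ is connected, locally connected, and locally compact, so it has a compact connected subset containing $M\setminus B(q_0,r/2)$. This subset works for all $q$ near $q_0$, and compactness makes $r'$ uniform.

\subsection{Contraction along chains}

\begin{lemma}\label{lem:data}
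There are a finite symmetric generating set $S\ni1$, constants $1<\la\le2$ and $0<\de<\frac12\diam M$, and elements $t_q\in S$ for $q\in M$, such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\cB(t_qq,\de)\subset K$ for every $q\in M$;
\item $t_q^{-1}$ is $\la^{-1}$-Lipschitz on $\cB(t_qq,\de)$ for every $q\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x\in K$ has an open neighborhood $U$ that some $t\in\Ga$ maps into $K$, expanding distances by a factor greater than $1$. For all $q$ near $x$, the set $tU$ contains a ball of fixed radius about $tq$. Compactness of $K$ gives the elements $t_q$ for $q\in K$. By minimality, every point can be sent to the interior of $K$, so compactness of $M$ gives the remaining $t_q$. Finally, enlarge the resulting finite set to a symmetric generating set containing $1$.
\end{proof}

We fix these data until the end of Section~5.

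\begin{definition}[Chain]
Let $0<r\le\de/2$. An \emph{$r$-chain} is a sequence $(g_k,q_k)_{k\ge0}$ in $\Ga\times M$ with $q_0\in K$ and
\[
g_{k+1}=t_{q_k}g_k,\qquad d(q_{k+1},t_{q_k}q_k)\le(\la-1)r.
\]
\end{definition}

By Lemma~\ref{lem:data}(i), all the points $q_k$ lie in $K$.

\begin{lemma}\label{lem:chain}
For an $r$-chain, the compact sets $g_k^{-1}\cB(q_k,r)$ decrease to a single point, called the \emph{limit} of the chain.
\end{lemma}

\begin{proof}
We have $\cB(q_{k+1},r)\subset\cB(t_{q_k}q_k,\la r)$ and $\la r\le\de$. Hence $t_{q_k}^{-1}$ maps $\cB(q_{k+1},r)$ into $\cB(q_k,r)$ and is $\la^{-1}$-Lipschitz there. The sets are therefore nested, and $g_0g_k^{-1}\cB(q_k,r)$ has diameter at most $2r\la^{-k}$.
\end{proof}

\subsection{Separation by elements with small support}

The next lemma pulls two points apart while avoiding a third. It is essential that $\beta$ does not depend on $\eta$.

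\begin{lemma}\label{lem:sep}
For every $0<\omega<\frac12\diam M$ there is $\beta>0$ with the following property. For every $\eta>0$ there are a finite set $F\subset\Ga$ and $\kappa>0$ such that, whenever $p,q,e\in M$ and $d(p,q)\ge\eta$, some $m\in F$ satisfies
\[
\supp m\subset B(p,\omega)\setminus\cB(e,\kappa)\qquad\text{and}\qquad d(mp,mq)>\beta.
\]
\end{lemma}

\begin{proof}
By (T1), choose $\beta<\frac16\diam M$ so that each $\cB(p,3\beta)$ lies in a connected open set $V\subset B(p,\omega)$. Since $M$ is connected, the open set $V'=V\setminus\cB(p,2\beta)$ is nonempty.

Fix $p\ne q$ and $e$. If $d(p,q)>\beta$, take $m=1$. Otherwise $p,q\in V$, and we claim that they can be named $u,v$ so that $u$ lies in a component $W$ of $V\setminus\{v,e\}$ that meets $V'$. If $M$ is not a circle, then $V\setminus\{v,e\}$ is connected and dense in $V$, so it suffices to take $u\ne e$. If $M$ is a circle, then $V$ is an arc whose two ends lie in $V'$. The points $p,q$ are joined to the two ends by disjoint subarcs, and one of these misses $e$. This proves the claim.

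Local minimality gives $m\in\Ga_W$ with $mu\in V'$. Since $mv=v$ and $d(v,p)\le\beta$, we get $d(mp,mq)>\beta$. Moreover, $\supp m$ is a compact subset of $B(p,\omega)\setminus\{e\}$. Thus the same $m$ and a small $\kappa$ work for all triples near $(p,q,e)$. The lemma follows because the set of triples with $d(p,q)\ge\eta$ is compact.
\end{proof}

In particular, the action is expansive: any two distinct points are sent more than $\beta$ apart by some element of $\Ga$.

\section{Perturbations of Elements with Small Support}

An element with small support moves every point very little. It may nevertheless be a long word in the generators, so there is no immediate reason why it should move pseudo-orbits very little. We now show that the latter property propagates under conjugation without any loss in the constant.

\subsection{Choice of constants}\label{sec:constants}

Let $\theta>0$ be the desired shadowing accuracy. We make the following choices in order, using the uniform continuity of the elements of $S$. Here $u,v$ range over $M$, and $s,s'$ range over $S$.

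\begin{enumerate}[label=(C\arabic*)]
\item Put $r=\de/4$ and $\omega=(\la-1)r/4$, and let $\beta$ be given by Lemma~\ref{lem:sep}. Choose $0<\eta\le r$ so that $d(u,v)\le\eta$ implies $d(su,sv)\le\beta/4$. Let $F$ and $\kappa$ be given by Lemma~\ref{lem:sep}.

\item Decrease $\theta$ so that $d(u,v)\le\theta$ implies $d(s'su,s'sv)\le\de/4$. Choose $0<\theta'\le\de$ so that $d(u,v)\le\theta'$ implies $d(su,sv)\le\theta/2$.

\item By (T2), choose $0<r_1\le\min\{\de/2,\kappa/2,\eta/4\}$ so that each set $M\setminus B(e,\theta')$ lies in a connected set disjoint from $\cB(e,r_1)$.

\item By (T1), choose $\nu>0$ so that each ball $\cB(q,\nu)$ lies in a connected open subset of $B(q,(\la-1)r_1)$. Choose $0<\sigma\le\de/4$ so that $d(u,v)\le2\sigma$ implies $d(su,sv)\le\nu/2$.

\item Choose a finite set $F'\subset\Ga$ such that, whenever $d(p,q)\le\nu$, some $m\in F'$ satisfies $\supp m\subset B(q,r_1)$ and $d(mp,q)<\sigma/2$. For each pair $(p,q)$, such an $m$ exists by (C4) and local minimality. It also works for nearby pairs, so finitely many elements suffice.

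\item Put $E=S^2\cup F\cup F'$, which contains $S$, and
\[
\ep=\frac{\la-1}{8}\,\min\{\omega,\beta,\eta,\theta,\nu,\sigma\}.
\]
\end{enumerate}

Let $\PO$ denote the set of all $(E,\ep)$-pseudo-orbits.

\subsection{A gap in the displacement}

For $a\in\Ga$ and $A\subset M$, define the \emph{displacement}
\[
\|a\|_A=\sup\bigl\{d(\xi(ag),\xi(g)):\ \xi\in\PO,\ g\in\Ga,\ \xi(g)\in A\bigr\}.
\]
Since $\beta/4+2\ep\le\beta/2$, the choice of $\eta$ gives, for $\xi\in\PO$ and $s\in S$,
\begin{equation}\label{eq:conj}
d\bigl(\xi(as^{-1}g),\xi(s^{-1}g)\bigr)\le\eta
\quad\Longrightarrow\quad
d\bigl(\xi(sas^{-1}g),\xi(g)\bigr)\le\beta/2.
\end{equation}
Thus one conjugation may enlarge a displacement from $\eta$ to $\beta/2$. The following proposition recovers the loss.

\begin{proposition}[Displacement gap]\label{prop:gap}
Let $a\in\Ga$ and $p\in M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\diam\supp a\le\kappa$ and $\|a\|_M\le\beta/2$, then $\|a\|_M\le\eta$.
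\item If $a$ is the identity on $\cB(p,r+2\omega)$ and $\|a\|_{\cB(p,r+2\omega)}\le\beta/2$, then $\|a\|_{\cB(p,r)}\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the points $u=\xi(g)$ and $v=\xi(ag)$ satisfy $d(u,v)>\eta$, where $\xi\in\PO$ and, in case (ii), $u\in\cB(p,r)$. Then $a\ne1$. Pick $e\in\supp a$, and let $m\in F$ be given by Lemma~\ref{lem:sep} for the triple $(u,v,e)$.

In case (i), the support of $m$ misses $\cB(e,\kappa)\supset\supp a$. In case (ii), it lies in $B(u,\omega)$, where $a$ is the identity. In both cases $am=ma$, and therefore
\[
d\bigl(\xi(amg),\xi(mg)\bigr)=d\bigl(\xi(mag),\xi(mg)\bigr)\ge d(mv,mu)-2\ep>\beta/2.
\]
In case (ii), we also have $d(\xi(mg),p)\le\ep+\omega+r\le r+2\omega$. In either case the assumed bound on the displacement is contradicted.
\end{proof}

\begin{definition}[Controlled element]
An element $a\in\Ga$ is \emph{controlled} if $\diam\supp a\le\kappa$ and $\|a\|_M\le\eta$.
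\end{definition}

\begin{corollary}\label{cor:control}
If $a$ is controlled, $s\in S$, and $\diam\supp(sas^{-1})\le\kappa$, then $sas^{-1}$ is controlled.
\end{corollary}

\begin{proof}
Combine \eqref{eq:conj} with Proposition~\ref{prop:gap}(i).
\end{proof}

\section{Local $C^0$-semi-rigidity}

Closed connected manifolds satisfy the topological part of (H), so the next result contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Under assumption \textup{(H)}, the action has the shadowing property and is locally semi-rigid in the $C^0$ topology. The semi-conjugacy can be chosen to tend to the identity as the perturbed action tends to the original one.
\end{theorem}

\begin{proof}
Keep the constants of Section~\ref{sec:constants}, and let $\xi_0\in\PO$. Steps 1--4 show that $\xi_0$ is $\theta$-shadowed. We may assume that $\xi_0(1)\in K$. Indeed, for $t=t_{\xi_0(1)}$ we have $(t\cdot\xi_0)(1)\in K$, and if $x$ shadows $t\cdot\xi_0$, then $t^{-1}x$ shadows $\xi_0$.

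\medskip
\noindent\textbf{Step 1. The point determined by one ray.}
\medskip

Define recursively
\[
g_0=1,\qquad p_k=\xi_0(g_k),\qquad t_k=t_{p_k},\qquad g_{k+1}=t_kg_k.
\]
Then $d(p_{k+1},t_kp_k)\le\ep$. Hence $(g_k,p_k)$ is an $r'$-chain for every $r'\in[\ep/(\la-1),\de/2]$, and its limit $x$ does not depend on $r'$. In particular, $d(x,p_0)\le\ep/(\la-1)$.

Consider all pseudo-orbits that follow this chain:
\[
\Phi=\{\xi\in\PO:\ d(\xi(g_k),p_k)\le r\text{ for all }k\ge0\}.
\]
Clearly $\xi_0\in\Phi$. We shall prove that $x$ shadows every element of $\Phi$.

\begin{lemma}\label{lem:improve}
If $\xi\in\PO$ and $d(\xi(g_k),p_k)\le2r$ for all $k$, then $d(\xi(g_k),p_k)\le2\ep/(\la-1)$ for all $k$. In particular, $\xi\in\Phi$.
\end{lemma}

\begin{proof}
Put $d_k=d(\xi(g_k),p_k)$. Then $d(t_k\xi(g_k),t_kp_k)\le d_{k+1}+2\ep\le\de$, so Lemma~\ref{lem:data}(ii) gives $d_k\le(d_{k+1}+2\ep)/\la$. Now take the supremum over $k$.
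\end{proof}

\medskip
\noindent\textbf{Step 2. Invariance under controlled elements away from $x$.}

\begin{lemma}\label{lem:fix}
Every point $z\ne x$ has an open neighborhood $U$ such that $a\cdot\Phi\subset\Phi$ for every controlled $a\in\Ga_U$.
\end{lemma}

\begin{proof}
The sets $D_k=g_k^{-1}\cB(p_k,2r)$ decrease to $\{x\}$, so $z\notin D_{k_0}$ for some $k_0$. Choose $U\ni z$ disjoint from $D_{k_0}$ and so small that $\diam g_kU\le\kappa$ for $k\le k_0$. Let $a\in\Ga_U$ be controlled, and put $a_k=g_kag_k^{-1}$. We claim that
\begin{equation}\label{eq:along}
\|a_k\|_{\cB(p_k,r)}\le\eta\qquad\text{for all }k\ge0.
\end{equation}
For $k\le k_0$, the element $a_k$ is controlled by Corollary~\ref{cor:control}.

Suppose that \eqref{eq:along} holds for some $k\ge k_0$. Let $\xi\in\PO$ and $g\in\Ga$ satisfy $\xi(g)\in\cB(p_{k+1},r+2\omega)$. Then
\[
d\bigl(t_k\xi(t_k^{-1}g),t_kp_k\bigr)\le r+2\omega+2\ep\le\la r,
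\]
so $\xi(t_k^{-1}g)\in\cB(p_k,r)$ by Lemma~\ref{lem:data}(ii). The induction hypothesis and \eqref{eq:conj} now give
\[
\|a_{k+1}\|_{\cB(p_{k+1},r+2\omega)}\le\beta/2.
\]
Since $U$ misses $D_{k+1}$, the element $a_{k+1}$ is the identity on $\cB(p_{k+1},2r)\supset\cB(p_{k+1},r+2\omega)$. Proposition~\ref{prop:gap}(ii) yields \eqref{eq:along} for $k+1$.

Finally, let $\xi\in\Phi$. By \eqref{eq:along}, the point $(a\cdot\xi)(g_k)=\xi(a_kg_k)$ lies within $\eta+r\le2r$ of $p_k$ for every $k$. Hence $a\cdot\xi\in\Phi$ by Lemma~\ref{lem:improve}.
\end{proof}

\medskip
\noindent\textbf{Step 3. The traces of $\Phi$ on $M$.}
\medskip

For $g\in\Ga$, consider the nonempty set
\[
Y_g=\{\xi(g):\xi\in\Phi\}\subset M.
\]
The next lemma says that, at scale $\sigma$, the boundary of $Y_g$ in $K$ is concentrated near $gx$.

\begin{lemma}\label{lem:level}
If $g\in\Ga$, $q\in K$, and $d(q,Y_g)=\sigma$, then $d(q,gx)\le r_1$.
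\end{lemma}

\begin{proof}
We first construct an $r_1$-chain $(h_k,q_k)$ starting at $(g,q)$ such that
\begin{equation}\label{eq:level}
d(q_k,Y_{h_k})=\sigma\qquad\text{for all }k.
\end{equation}
Given $(h_k,q_k)$, put $t=t_{q_k}$ and $h_{k+1}=th_k$. If some $\xi\in\Phi$ had $d(\xi(h_{k+1}),tq_k)<\sigma$, then
\[
d(t\xi(h_k),tq_k)<\sigma+\ep\le\la\sigma\le\de,
\]
and hence $d(\xi(h_k),q_k)<\sigma$, contrary to \eqref{eq:level}. Thus $d(tq_k,Y_{h_{k+1}})\ge\sigma$. On the other hand, there is $\xi\in\Phi$ with $d(\xi(h_k),q_k)\le2\sigma$, and then $d(\xi(h_{k+1}),tq_k)\le\nu/2+\ep\le\nu$. By (C4), a connected subset of $B(tq_k,(\la-1)r_1)$ contains $tq_k$ and meets $Y_{h_{k+1}}$. The intermediate value theorem provides a point $q_{k+1}$ of this subset at distance exactly $\sigma$ from $Y_{h_{k+1}}$.

Let $z$ be the limit of this chain. Since $d(q,gz)\le r_1$, it suffices to prove that $z=x$. Suppose not, and let $U\ni z$ be given by Lemma~\ref{lem:fix}. Write $g=s_l\cdots s_1$ with $s_i\in S$, and shrink $U$ so that $\diam(s_i\cdots s_1U)\le\kappa$ for $0\le i\le l$. Fix $k$ with $h_k^{-1}\cB(q_k,r_1)\subset U$.

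Choose $\xi\in\Phi$ with $d(\xi(h_k),q_k)\le2\sigma$. By (C4) with $s=1$ and by (C5), there is $m\in F'$ such that
\[
\supp m\subset B(q_k,r_1),\qquad d(m\xi(h_k),q_k)<\sigma/2.
\]
The element $m$ is controlled, because $2r_1\le\kappa$ and $\|m\|_M\le2r_1+\ep\le\eta$. Put $a=h_k^{-1}mh_k\in\Ga_U$. By Lemma~\ref{lem:chain}, the conjugate $h_jah_j^{-1}$ is supported in $\cB(q_j,r_1)$ for $0\le j\le k$. Applying Corollary~\ref{cor:control} for $j=k-1,\dots,0$, we see that $gag^{-1}$ is controlled. Applying it again to $s_l^{-1},\dots,s_1^{-1}$, we see that $a$ is controlled.

Lemma~\ref{lem:fix} now gives $a\cdot\xi\in\Phi$. But $(a\cdot\xi)(h_k)=\xi(mh_k)$ lies within $\sigma/2+\ep<\sigma$ of $q_k$, which contradicts \eqref{eq:level}.
\end{proof}

\medskip
\noindent\textbf{Step 4. Shadowing.}
\medskip

We prove by induction on word length that
\begin{equation}\label{eq:shadow}
Y_g\subset\cB(gx,\theta)\qquad\text{for all }g\in\Ga.
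\end{equation}
For $g=1$, Step 1 gives $Y_1\subset\cB(x,3\ep/(\la-1))\subset\cB(x,\theta)$.

Assume \eqref{eq:shadow} for $g$, and let $s\in S$. Put $t=t_{sgx}$, $h=tsg$, and $e=hx$, so that $\cB(e,\de)\subset K$. By (C2),
\[
Y_h\subset\cB(e,\de/4+\ep)\subset\cB(e,\de/2).
\]
Every point at distance $\sigma$ from $Y_h$ therefore lies in $K$, and so in $\cB(e,r_1)$ by Lemma~\ref{lem:level}.

By (C3), there is a connected set $C\supset M\setminus B(e,\theta')$ disjoint from $\cB(e,r_1)$. The function $d(\cdot,Y_h)$ does not take the value $\sigma$ on $C$. Since $\diam M>2\de$, the set $C$ contains a point at distance greater than $\de$ from $e$, where this function exceeds $\sigma$. Hence it exceeds $\sigma$ throughout $C$, and $Y_h\subset B(e,\theta')$. Applying $t^{-1}$ and using (C2), we obtain
\[
Y_{sg}\subset\cB(sgx,\theta/2+\ep)\subset\cB(sgx,\theta).
\]
This establishes \eqref{eq:shadow}. As $\xi_0\in\Phi$, the point $x$ $\theta$-shadows $\xi_0$.

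\medskip
\noindent\textbf{Step 5. From shadowing to a semi-conjugacy.}
\medskip

We follow the argument of \cite{Wal,CL}. Take $\theta\le\beta/2$. By expansivity, a pseudo-orbit is $\theta$-shadowed by at most one point. If $\rho:\Ga\to\Homeo(M)$ is sufficiently close to the inclusion, then $g\mapsto\rho(g)y$ belongs to $\PO$ for every $y\in M$. Let $\phi(y)$ be the unique point with
\[
d\bigl(\rho(g)y,g\phi(y)\bigr)\le\theta\qquad\text{for all }g\in\Ga.
\]
Uniqueness gives $\phi\circ\rho(g)=g\circ\phi$. The graph of $\phi$ is closed, so $\phi$ is continuous. Its image is closed and $\Ga$-invariant, so $\phi$ is surjective by minimality. Taking $g=1$ shows that $\phi$ is within $\theta$ of the identity.
\end{proof}

\section{Stable Actions on Closed Manifolds}

We now verify the hypotheses of Theorem~\ref{thm:general} in the situations described in the introduction. Let $n=\dim M$.

\subsection{Dense groups of diffeomorphisms}

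\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Fix a Riemannian metric. For each $x\in M$, some element of $\Diff_0^\infty(M)$ fixes $x$ with derivative $2\,\mathrm{id}$. A $C^1$-close element of $\Ga$ is expanding at $x$, so the action is expanding.

Let $a\in\Ga$ be a nontrivial element supported in a copy of $\R^n$, and choose $u$ with $au\ne u$. Let $U$ be a connected open set, and let $p,q\in U$ be distinct. There is $f\in\Diff_0^\infty(M)$ with $f(\supp a)\subset U$. After composing with an isotopy supported in $U$, we may assume that $fu=p$ and $f(au)=q$. When $n=1$, this may require replacing $(a,u)$ by $(a^{-1},au)$. If $g\in\Ga$ is close to $f$, then $gag^{-1}$ belongs to $\Ga_U$ and sends $p$ close to $q$. The action is therefore locally minimal, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{A finite set that stabilizes every group}

Let $I=[-1,1]^n$ and $Q=[-3,3]^n$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $c\in\{-2,\dots,2\}^n$, let $f_c^t$ be the flow of a compactly supported smooth vector field on $\R^n$ that equals $c-y$ at each $y\in Q$. Thus
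\[
f_c^t(y)=c+e^{-t}(y-c)\qquad(y\in Q,\ t\ge0).
\]
Put $u_c=f_c^{\log2}$, which is the map $y\mapsto(y+c)/2$ on $Q$. For $1\le i\le n$, choose a smooth diffeomorphism $v_i$ supported in $Q$ such that $v_i^{\pm1}(y)=y\pm e_i$ for $y\in I$.

Choose finitely many charts $\R^n\to M$, smooth if $M$ is smooth, such that the images of $(-1,1)^n$ cover $M$. Let $\Sigma$ consist of the maps $u_c$, $f_c^{\log3}$, and $v_i$ in all these charts, extended by the identity.

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(i)}]
Work in one of the charts. For $p\in I$, choose $c$ with $2p-c\in[-\frac12,\frac12]^n$. Near $p$, the map $u_c^{-1}$ is $y\mapsto2y-c$, and it sends $p$ to the interior of $I$. By Hausdorff's extension theorem, the Euclidean metric on the cube $Q$ of the first chart extends to a compatible metric on $M$. For this metric, $\Ga$ is expanding on the cube $K=I$ of that chart.

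Iterating the choice of $c$, we find for every $p\in I$ and $k\ge1$ a product $w$ of $k$ maps $u_c$ with $w^{-1}p\in I$. On $Q$, the map $w$ is a homothety of ratio $2^{-k}$. Hence $wv_i^{\pm1}w^{-1}$ sends $p$ to $p\pm2^{-k}e_i$, and it is supported in the cube $wQ\ni p$ of side $6\cdot2^{-k}$.

Let $U\subset M$ be open and let $p\in U$. In a suitable chart, a small closed cube centered at $p$ lies in $U\cap(-1,1)^n$. For all large $k$, the orbit $\Ga_Up$ contains every point of $p+2^{-k}\Z^n$ in this cube. So the closure of $\Ga_Up$ contains a neighborhood of $p$. It follows that every orbit closure of $\Ga_U$ in $U$ is both open and closed, and the action is locally minimal. Theorem~\ref{thm:general} now applies, and its conclusions do not depend on the metric.
\end{proof}

\subsection{Smooth local rigidity}

We use Sternberg's theorem \cite{Ste}: a $C^\infty$ diffeomorphism is $C^\infty$ linearizable near a fixed point if its eigenvalues $\mu_j$ there have modulus less than $1$ and satisfy no relation $\mu_i=\prod_j\mu_j^{k_j}$ with integers $k_j\ge0$ and $\sum k_j\ge2$. The rest is a standard argument with commuting contractions.

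\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(ii)}]
Fix a Riemannian metric. At each point of $M$, some element of $\Ga$ expands all tangent vectors by a factor greater than $2$: move the point into $I$ and apply many of the maps $u_c^{-1}$. Finitely many such elements suffice. Hence there is $\de_1>0$ such that, for all $\rho$ sufficiently $C^1$-close to the inclusion, the distance between any two points at most $\de_1$ apart is multiplied by at least $3/2$ by some $\rho(g)$.

Let $\phi$ be a semi-conjugacy within $\de_1/2$ of the identity. If $\phi(y)=\phi(y')$, then $d(\rho(g)y,\rho(g)y')\le\de_1$ for all $g$, so $y=y'$. Thus $\phi$ is a homeomorphism. Put $\psi=\phi^{-1}$, so that $\rho(g)=\psi g\psi^{-1}$.

Work in the first chart and fix $c$. The diffeomorphism $\rho(u_c)$ fixes $\psi(c)$, which is close to $c$. Its derivative $A$ there is close to $\frac12\mathrm{id}$, so $\|A^{-1}\|\,\|A\|^2<1$. Sternberg's theorem linearizes $\rho(u_c)$ near $\psi(c)$, and iteration extends the linearizing coordinates to the whole basin $W\cong\R^n$, which contains $\psi(Q)$. The diffeomorphism $b=\rho(f_c^{\log3})$ fixes $\psi(c)$ and commutes with $\rho(u_c)$. In these coordinates,
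\[
b(y)=A^{-k}b(A^ky)\longrightarrow Db(0)\,y\qquad(k\to\infty),
\]
so $b$ is linear as well.

The continuous flow $\psi f_c^t\psi^{-1}$ on $W$ is therefore linear for all $t$ in the dense subgroup $\Z\log2+\Z\log3$, and hence for all $t$. In particular, it is jointly smooth in time and space. The map
\[
\chi(t_1,\dots,t_n)=f_{e_1}^{t_1}\cdots f_{e_n}^{t_n}(0)
\]
is a local diffeomorphism at $0$, and $\psi\circ\chi$ is smooth near $0$ by what we have just shown. So $\psi$ is smooth on a nonempty open set. Since $\psi$ is an open map, Sard's theorem gives a point where it is a smooth local diffeomorphism. The set of such points is open and $\Ga$-invariant, so by minimality it is all of $M$.
\end{proof}

\subsection{Failure of meandering hyperbolicity}

We add one generator whose singularities cannot be removed by magnification.

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(iii)}]
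Let $\Ga_0=\langle\Sigma\rangle$. Choose points $p_i\to x$ such that $x,p_1,p_2,\dots$ lie in distinct $\Ga_0$-orbits. Choose pairwise disjoint open sets $V_i\ni p_i$ in $M\setminus\{x\}$ that converge to $x$. In $V_i\setminus\{p_i\}$, choose pairwise disjoint balls $V_{ij}$ that converge to $p_i$, and nontrivial elements $a_{ij}\in\Ga_0$ supported in $V_{ij}$. The products $\prod_{j\in J}a_{ij}$, for $J\subset\N$, have uncountably many germs at $p_i$. So for some $J=J_i$ this germ is not the germ of an element of $\Ga_0$. Put
\[
f=\prod_i\prod_{j\in J_i}a_{ij},\qquad\Ga=\langle\Sigma,f\rangle.
\]
The homeomorphism $f$ fixes $x$ and every $p_i$, and near any other point it agrees with an element of $\Ga_0$. In particular, $\Ga$ and $\Ga_0$ have the same orbits.

Let ``almost all $i$'' refer to a fixed nonprincipal ultrafilter on $\N$. The set
\[
H=\{g\in\Ga:\ gp_i=p_i\text{ for almost all }i\}
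\]
is a subgroup that fixes $x$ and contains $f$. Call $g\in\Ga$ \emph{tame} if, for almost all $i$, the map $g^{-1}$ agrees near $p_i$ with an element of $\Ga_0$. The identity is tame and $f$ is not. Right multiplication by an element of $\Ga_0$ does not affect whether $g$ is tame. If $g\notin H$, neither does right multiplication by $f^{\pm1}$, since then $g^{-1}p_i\notin\{x,p_1,p_2,\dots\}$ for almost all $i$. Thus tameness is constant along paths that avoid $H$ in the Cayley graph for $\Sigma\cup\{f\}$.

Suppose that the action is meandering hyperbolic for some metric, with data $\D$ and $\D'$. Fix $\de_0=\de$ in the definition of rays. Let $g\in\Ga$, let $(\gamma_k)$ be a $\D'$-ray for $g^{-1}x$, and put $g_k=g\gamma_k$. For $l>k$, the element $g_l^{-1}g_k$ is expanding at $g_k^{-1}x$, so it cannot fix infinitely many of the points $g_k^{-1}p_i$. Hence the cosets $Hg_k$ are distinct. A bounded neighborhood of $H$ is a finite union of such cosets, so the distance from $g_k$ to $H$ tends to infinity. Consequently, $g_k$ is either tame for all large $k$ or for no large $k$, and $L$-close rays give the same outcome.

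By meandering hyperbolicity, all $\D$-rays for $g^{-1}x$ give the same outcome, which we call $\tau(g)$. Taking a ray whose first letter is a given generator $s$ and deleting that letter shows that $\tau(gs)=\tau(g)$. So $\tau$ is constant.

Now take a $\D$-ray $(\gamma_k)$ for $x$. Choose $k$ so large that the Cayley graph geodesics from $\gamma_l$ to $\gamma_{l+1}$ avoid $H$ for all $l\ge k$. Their left $H$-translates also avoid $H$, so for each $h\in H$ the outcome $\tau(h)$ is decided by whether $h\gamma_k$ is tame. Let $h$ be the last vertex in $H$ on a path from $1$ to $\gamma_k$. The next edge has its label in $\Ga_0$, because $f\in H$. Translate the rest of the path by $h^{-1}$ and by $fh^{-1}$. The translated paths start at $1$ and $f$, so $h^{-1}\gamma_k$ is tame and $fh^{-1}\gamma_k$ is not. Thus $\tau(h^{-1})\ne\tau(fh^{-1})$, a contradiction.
\end{proof}

\section{Meandering Hyperbolicity of Roller Boundaries}

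Let $\Ga$ and $X$ be as in Theorem~\ref{thm:roller}. Then $X$ is locally finite and finite-dimensional, and $\partial_RX$ is compact. We obtain expansion from the normal cube paths of Niblo--Reeves \cite{NR}, whose relation to the Roller boundary is also studied in \cite{RE}. Interpolation will come from the fact that one step along such a path commutes with intersections. The notation of this section is independent of the preceding ones.

\subsection{Normal cube paths and expansion}

We recall some standard facts about hyperplanes; see \cite{Rol}. For points $\xi,\zeta$ of the Roller compactification, let $W(\xi,\zeta)$ be the set of hyperplanes separating them. For vertices, put $|x-y|=\#W(x,y)$. Write $h'<_xh$ if the hyperplane $h'$ separates the vertex $x$ from the hyperplane $h$. This is a partial order, $W(x,\xi)$ is a down-set for it, and incomparable elements of $W(x,\xi)$ cross.

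Let $\ell_x(h)$ be the largest cardinality of a $<_x$-chain ending at $h$. Only finitely many hyperplanes have a given value of $\ell_x$, so
\[
d_x(\xi,\zeta)=\max\{2^{-\ell_x(h)}:h\in W(\xi,\zeta)\}\qquad(\xi\ne\zeta)
\]
defines a compatible ultrametric on $\partial_RX$. A $<_x$-chain ending at $h$ becomes a $<_y$-chain once its members in $W(x,y)\setminus\{h\}$ are deleted. Therefore
\begin{equation}\label{eq:base}
d_y\ge2^{-|x-y|}\,d_x.
\end{equation}

Fix $\xi\in\partial_RX$. For vertices, write $x\preceq y$ if $W(y,\xi)\subset W(x,\xi)$. For a vertex $p$, the map $y\mapsto W(p,y)$ identifies the vertices $y\succeq p$ with the finite down-sets of $W(p,\xi)$, and the orders $<_p$ and $<_y$ agree on $W(y,\xi)$.

Let $Tx=T_\xi x$ be the vertex reached from $x$ by crossing all minimal elements of $W(x,\xi)$. Then $T^nx$ is reached by crossing those $h\in W(x,\xi)$ with $\ell_x(h)\le n$, and $|x-T^nx|\le n\dim X$. In terms of down-sets,
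\[
TJ=\{h\in W(p,\xi):\text{ every }h'<_ph\text{ lies in }J\}.
\]
Hence $T$ preserves $\preceq$, and
\begin{equation}\label{eq:meet}
T(J\cap J')=TJ\cap TJ'.
\end{equation}
Moreover,
\begin{equation}\label{eq:near}
|x-y|\le n\quad\Longrightarrow\quad x\preceq T^ny.
\end{equation}
Indeed, each $h\in W(y,\xi)\setminus W(x,\xi)$ lies in the down-set $W(y,x)$, and so $\ell_y(h)\le n$.

\begin{definition}[Steps and paths]
Let $1\le a\le b$. A pair of vertices $(x,y)$ is an \emph{$(a,b)$-step toward $\xi$} if $T^ax\preceq y\preceq T^bx$. An \emph{$(a,b)$-path toward $\xi$} is a sequence of vertices whose consecutive pairs are such steps.
\end{definition}

Whether $(x,y)$ is an $(a,b)$-step toward $\xi$ depends only on which hyperplanes with $\ell_x\le b$ lie in $W(x,\xi)$. This is a clopen condition on $\xi$.

\begin{lemma}\label{lem:step}
If $(x,y)$ is an $(a,b)$-step toward both $\xi$ and $\zeta$, then $d_y(\xi,\zeta)\ge2^ad_x(\xi,\zeta)$.
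\end{lemma}

\begin{proof}
Let $h\in W(\xi,\zeta)$, say $h\in W(x,\xi)\setminus W(x,\zeta)$. Since $W(x,y)\subset W(x,\zeta)$, we have $h\in W(y,\xi)$. A longest $<_y$-chain ending at $h$ lies in $W(y,\xi)$, so it is also a $<_x$-chain. Its first member has $\ell_x>a$, because $T^ax\preceq y$. Thus $\ell_x(h)\ge\ell_y(h)+a$.
\end{proof}

\subsection{Interpolation between rays}

A slightly faster path can catch up with any given one.

\begin{lemma}\label{lem:catch}
Let $(z_k)$ be an $(a,b)$-path toward $\xi$, and let $p$ be any vertex. Then some $(a,b+1)$-path toward $\xi$ starts at $p$ and shares a tail with $(z_k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:near}, we have $p\preceq T^{ak}z_0\preceq z_k$ for large $k$. After deleting an initial segment, we may therefore identify each $z_k$ with a finite down-set $Z_k$ of $W(p,\xi)$. Put
\[
J_k=Z_k\cap T^{(b+1)k}\varnothing.
\]
Then $J_0=\varnothing$ corresponds to $p$, and \eqref{eq:meet} gives $T^aJ_k\subset J_{k+1}\subset T^{b+1}J_k$. With $n=|p-z_0|$ we have $Z_k\subset T^{bk+n}\varnothing$, so $J_k=Z_k$ for $k\ge n$.
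\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roller}]
Fix a vertex $o$, and equip $\partial_RX$ with the metric $d=d_o$. Choose an integer $R\ge1$ such that every vertex lies within $R$ of $\Ga o$. Put
\[
a=2R+1,\qquad N=a+R,\qquad b=a+2R.
\]
Let $S$ be a finite symmetric generating set containing every $s$ with $|o-so|\le2R+(b+1)\dim X$. For vertices $x,y$, let $V_{x,y}$ be the clopen set of all $\xi$ such that $(x,y)$ is an $(a,b+1)$-step toward $\xi$. For $s\in S$, define
\[
U_s=\{\xi:\ |T_\xi^No-so|\le R\},\qquad
U'_s=\bigcup_{|x-o|\le R,\ |y-so|\le R}V_{x,y}.
\]
These sets are clopen, the sets $U_s$ cover $\partial_RX$, and $U_s\subset U_s'$.

On each set $V_{x,y}$ occurring in $U'_s$, Lemma~\ref{lem:step} and \eqref{eq:base} give
\[
d(s^{-1}\xi,s^{-1}\zeta)=d_{so}(\xi,\zeta)\ge2^{a-2R}\,d(\xi,\zeta)=2\,d(\xi,\zeta).
\]
Choose $\de>0$ so small that each of the finitely many clopen sets $U_s$, $U_s'$, and $s^{-1}V_{x,y}$ contains the $2\de$-ball about each of its points. If $\xi\in V_{x,y}$ and $d(s^{-1}\zeta,s^{-1}\xi)<2r\le2\de$, then $\zeta\in V_{x,y}$, and hence $d(\zeta,\xi)<r$. So \eqref{eq:datum} holds with $\la=2$. The covers $(U_s)$ and $(U'_s)$ thus define an expanding datum $\D$ and a refinement $\D'$. Their rays do not depend on $\de_0\le\de$.

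Let $(\gamma_k)$ be a $\D$-ray for $\xi$. The vertices $x_k=\gamma_ko$ satisfy $|T^Nx_k-x_{k+1}|\le R$. Put $z_k=T^Rx_k$. By \eqref{eq:near} and the monotonicity of $T$,
\[
T^az_k=T^Nx_k\preceq z_{k+1}\preceq T^{2R+N}x_k=T^bz_k.
\]
So $(z_k)$ is an $(a,b)$-path toward $\xi$. A second $\D$-ray $(\gamma'_k)$ for $\xi$ gives a second such path $(z'_k)$.

Starting at $o$, apply Lemma~\ref{lem:catch} alternately to $(z_k)$ and $(z'_k)$, and concatenate longer and longer finite pieces. This produces an $(a,b+1)$-path $(y_k)$ toward $\xi$ that meets both paths infinitely often. Choose $g_k\in\Ga$ with $g_0=1$ and $|g_ko-y_k|\le R$. Then $s_{k+1}=g_k^{-1}g_{k+1}$ lies in $S$ and $g_k^{-1}\xi\in U'_{s_{k+1}}$, so $(g_k)$ is a $\D'$-ray for $\xi$.

Whenever $y_k=z_j$, we have $|g_ko-\gamma_jo|\le R+R\dim X$, and hence $g_k^{-1}\gamma_j\in S$. Thus $(g_k)$ is $1$-close to $(\gamma_k)$, and likewise to $(\gamma'_k)$. The action is meandering hyperbolic with $L=1$.
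\end{proof}

The main theorem of \cite{Kim} states that a finitely generated group of homeomorphisms of a compact metric space is locally semi-rigid whenever its action is meandering hyperbolic. It now yields the following.

\begin{corollary}
If $\Ga$ acts properly discontinuously and cocompactly on an unbounded $\mathrm{CAT}(0)$ cube complex $X$, and faithfully on $\partial_RX$, then its action on $\partial_RX$ is locally semi-rigid in the $C^0$ topology.
\end{corollary}

\end{document}
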